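\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{Fisher--KPP fronts in a randomly perforated environment:\\ a sharp condition for homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine the large time behaviour of the Fisher--KPP equation in a stationary ergodic random domain of $\R^d$, $d\ge2$, with Dirichlet or Neumann conditions. We first show that the positive steady state is unique, then that it invades zero with a deterministic convex shape, given by a Freidlin--G\"artner formula. The main assumption is that a local quasihyperbolic diameter of the domain belongs to the Lorentz space $L^{d-1,1}$. No weaker tail condition is sufficient. The result applies to supercritical percolation clusters and to non-percolating Poissonian hard obstacles.
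\end{abstract}

\noindent{\bf Key words:} Fisher--KPP equation, stochastic homogenization, perforated domain, spreading speed, Lyapunov exponent, percolation.\\
{\bf AMS classification:} 35K57, 35B27, 35B40, 60K37.

\tableofcontents

\section{Introduction}

\subsection{The model and the question}

This paper is about the equation
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\partial_tu=\Delta u+u\,f(x,u,\omega)&&\text{in }(0,\infty)\times\Omega(\omega),\\
&u=0\quad(\text{or }\partial_\nu u=0)&&\text{on }(0,\infty)\times\partial\Omega(\omega),\\
&u(0,\cdot)=u_0,
\end{aligned}\right.
\end{equation}
where $\Omega(\omega)$ is a random domain of $\R^d$, $d\ge2$, and $0\le u_0\le1$. The question is for which domains the fronts of \eqref{eq} have a deterministic motion on large scales.

The unknown $u$ is the density of a population and $f$ is its growth rate per capita, for instance $f=1-u$. The complement of $\Omega$ is lethal under the Dirichlet condition and impenetrable under the Neumann condition. A random habitat has long detours, dead ends and narrow necks. Two nearby points may therefore be invaded at very different times.

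G\"artner and Freidlin \cite{GF} found the spreading speed in periodic media and in one-dimensional random media. Periodic domains are treated in \cite{We,BHN} and, with a lethal boundary, in \cite{GH}. For random media in higher dimension, we refer to Lee and Torcaso \cite{LT} on the lattice, and to Lions and Souganidis \cite{LS} and Zlato\v s \cite{Z1,Z2} in the whole space. To our knowledge, the question has remained open in random domains. This includes the complement of a Poisson cloud of balls, which corresponds to the branching Brownian motion with individual killing suggested in \cite{EH}; see also \cite{En}. We give a sufficient condition for homogenization and show that it is the best possible tail condition.

\subsection{Assumptions and results}

Let $(\tau_z)_{z\in\Z^d}$ be an ergodic measure preserving action on a probability space. The set $\Omega(\omega)$ is open and connected, and
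\[\Omega(\tau_z\omega)=\Omega(\omega)-z,\qquad f(x,u,\tau_z\omega)=f(x+z,u,\omega).\]
The functions $f$ and $\delta(x)=\min(1,\operatorname{dist}(x,\R^d\setminus\Omega))$ are jointly measurable. We usually omit $\omega$, and we extend functions by zero outside $\Omega$.

In the Dirichlet case we put $V=H^1_0(\Omega)$ and require no regularity of $\Omega$. In the Neumann case we put $V=H^1(\Omega)$ and require the interior cone condition, with a deterministic cone. We assume that, for a constant $M\ge1$,
\begin{equation}\label{H1}\tag{H1}
|f|\le M,\quad f(x,1)\le0,\quad f(x,\cdot)\text{ is $M$-Lipschitz and strictly decreasing on }[0,1].
\end{equation}
The function $\mu=f(\cdot,0)$ may change sign. Let $\LL=\Delta+\mu$ be the self-adjoint operator with form domain $V$. The top of its spectrum,
\[\lambda_*=\sup\Big\{\int_\Omega\mu\varphi^2-|\nabla\varphi|^2:\ \varphi\in V,\ \|\varphi\|_2=1\Big\},\]
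is deterministic by ergodicity.

We describe the geometry by the quasihyperbolic distance
\[\rho(x,x')=\inf_\gamma\int_\gamma\frac{ds}{\delta},\]
where $\gamma$ joins $x$ to $x'$ in $\Omega$. We have $\rho(x,x')\ge|x-x'|$, and the closed balls $\BB(x,s)$ of $\rho$ are compact subsets of $\Omega$. Let $\widehat\BB(x,s)$ be the union of $\BB(x,s)$ and the bounded components of its complement in $\R^d$.

We suppose that there are a constant $r\in(0,\frac12)$ and a random point $X$ with $B(X,2r)\subset\Omega$. For $z\in\Z^d$ we put
\[x_z=z+X(\tau_z\omega),\qquad B_z=B(x_z,r),\qquad\chi_z=1_{B_z}.\]
Let $Q=[-\frac12,\frac12]^d$. For $\eta\in(0,1]$, let $D_\eta$ be the smallest integer $s\ge1$ such that
\[|X|\le s,\qquad\max_{|z|=1}\rho(x_0,x_z)\le s,\qquad\big|(\Omega\cap Q)\setminus\widehat\BB(x_0,s)\big|\le\eta.\]
Our geometric assumption is that $r$ and $X$ can be chosen so that
\begin{equation}\label{H2}\tag{H2}
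\int_0^\infty\PP(D_\eta>s)^{\frac1{d-1}}\,ds<\infty\qquad\text{for every }\eta\in(0,1].
\end{equation}
A moment of any order greater than $d-1$ is enough. In the plane, \eqref{H2} means that $\EE D_\eta<\infty$.

The first result identifies the invading state.

\begin{theorem}\label{T1}
Assume \eqref{H1} and \eqref{H2}. Almost surely, all solutions of \eqref{eq} with $u_0\not\equiv0$ converge pointwise, as $t\to\infty$, to the same steady state $u_+$. It satisfies $u_+(x,\tau_z\omega)=u_+(x+z,\omega)$. It is positive in $\Omega$ if $\lambda_*>0$, and zero otherwise.
\end{theorem}

Next we describe the tails of the linearized problem. For $\lambda>\lambda_*$, let $g_z=(\lambda-\LL)^{-1}\chi_z$.

\begin{theorem}\label{T2}
Assume \eqref{H1}, \eqref{H2} and $\lambda>\lambda_*>0$. There is a deterministic norm $\alpha_\lambda$ on $\R^d$ such that, almost surely,
\begin{equation}\label{ray}
\lim_{n\to\infty}\frac1n\log g_0(x_{y+nv})=-\alpha_\lambda(v)\qquad\text{for all }y,v\in\Z^d,
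\end{equation}
and
\begin{equation}\label{oneside}
\limsup_{y\in\Z^d,\ |y|\to\infty}\frac{\log\|g_0\|_{L^2(y+Q)}+\alpha_\lambda(y)}{|y|}\le0.
\end{equation}
\end{theorem}

These exponents define a norm $T$ and a convex body $W$ by
\[T(x)=\sup_{\lambda>\lambda_*}\frac{\alpha_\lambda(x)}\lambda,\qquad W=\{T\le1\}.\]
The radius of $W$ in a direction $e$ is thus $\inf_{\lambda>\lambda_*}\lambda/\alpha_\lambda(e)$, which is the Freidlin--G\"artner formula. We can now state the main result.

\begin{theorem}\label{T3}
Assume \eqref{H1}, \eqref{H2} and $\lambda_*>0$. The following statements hold on an event of probability one.

(i) Let $G\subset\R^d$ be open and $b\in(0,1]$. For $\eps>0$, let $u$ solve \eqref{eq} with $b1_G(\eps x)\le u_0(x)\le1_G(\eps x)$ in $\Omega$, and put $u_\eps(t,x)=u(t/\eps,x/\eps)$. Then, for every $t>0$,
\[u_\eps(t,\cdot)-u_+(\cdot/\eps)\,1_{G+tW}\longrightarrow0\quad\text{in }L^1_{\rm loc}(\R^d)\text{ as }\eps\to0.\]
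Moreover, $u_\eps\to0$ locally uniformly in $\{(t,x):t>0,\ x\notin\overline G+tW\}$.

(ii) If $u_0\not\equiv0$ has bounded support, then for every $\sigma>0$
\[\lim_{t\to\infty}\frac1{t^d}\int_{tW}|u(t,x)-u_+(x)|\,dx=0,\qquad\lim_{t\to\infty}\ \sup_{x\notin(1+\sigma)tW}u(t,x)=0.\]
\end{theorem}

The integral test in \eqref{H2} cannot be improved.

\begin{theorem}\label{T4}
Consider the Dirichlet condition with $d\ge2$, or the Neumann condition with $d\ge3$. Let $F:[0,\infty)\to(0,1]$ be non-increasing, with $\int_0^\infty F^{1/(d-1)}=\infty$. Let $f=\mu(1-u)$ with a constant $\mu>d\pi^2$.

There is a stationary ergodic domain, with the cone condition and $\lambda_*>0$, such that for each $\eta$ we have $\PP(D_\eta>s)\le F(s)$ for all large $s$, and in which homogenization fails. More precisely, for $G=(-1,1)^d$ and $u_0=1_G(\eps\,\cdot)$, there are $t_1>0$ and a cube $O$ such that, almost surely,
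\[\liminf_{\eps\to0}\sup_{t\in[t_1,2t_1]}\int_Ou_\eps(t,x)\,dx=0<\limsup_{\eps\to0}\inf_{t\in[t_1,2t_1]}\int_Ou_\eps(t,x)\,dx.\]
\end{theorem}

Finally, \eqref{H2} holds in two standard models. We call $(z+Q)\cap(z'+Q)$ the \emph{wall} of the edge $\{z,z'\}$ of $\Z^d$.

\begin{corollary}\label{Cor}
Assumption \eqref{H2} holds when $\Omega$ is the unbounded component of the complement of either of the following sets:
\begin{enumerate}
\item[(a)] the walls of the closed edges of any supercritical Bernoulli bond percolation;
\item[(b)] the closed unit balls centred at a Poisson process whose intensity is below the percolation threshold of the balls.
\end{enumerate}
In particular, Theorem \ref{T3} applies to $f=\mu(1-u)$ for every constant $\mu>0$, with either boundary condition in (a) and with the Dirichlet condition in (b).
\end{corollary}

\subsection{Discussion of the results}

The theorems of \cite{Z1,Z2} on propagation in $\R^d$ assume that the growth rate at zero is bounded below by a positive constant. The population then grows and moves at a definite rate near every point. Here it may decay on arbitrarily large regions, and the local travel times are unbounded. On the other hand, those papers allow drifts and time dependence, which we do not.

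The exponent in \eqref{H2} is lower than the usual one. Boivin's shape theorem \cite{Bo} for stationary first passage percolation assumes weights in $L^{d,1}$. The homogenization theorems of \cite{AS,AT} for viscous Hamilton--Jacobi equations in unbounded environments assume a moment of order greater than $d$. We gain one dimension because only the one-sided bound \eqref{oneside} has to be uniform. Under \eqref{H2}, a few cells at distance $R$ from the origin may be impossible to enter in time $O(R)$. This is why convergence behind the front is stated in $L^1$.

The exponents $\alpha_\lambda$ are the analogues of those introduced by Sznitman \cite{Sz} for soft Poissonian potentials; see \cite{Mo} for independent lattice potentials. Hamilton--Jacobi--Bellman equations on continuum percolation clusters are homogenized in \cite{BMM}. There the diffusion degenerates and never reaches the boundary, so that no boundary condition is imposed.

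In the plane, the threshold in Corollary \ref{Cor}(b) is also the threshold for the existence of an unbounded vacant component \cite[Chapter 4]{MR}. For $d\ge3$ we do not treat the intensities at which the balls and their complement both percolate. Nor do we claim that \eqref{H2} is sharp for the planar Neumann problem.

\section{Strategy, tools and outline}

\subsection{The strategy}

The proof of Theorem \ref{T3} has four parts.

\medskip
A. We find the local limit $u_+$ of the solutions.

B. We bound the linearized equation from above in all directions at once.

C. We show that the nonlinear equation carries a small amount of population along each lattice line at the speed given by the linear problem.

D. We let this population grow to $u_+$.
\medskip

In B, we control a resolvent on the boundaries of many concentric cubes, and then inside them by a weighted energy estimate in the manner of Agmon \cite{Ag}. Gaining a dimension by a Sobolev inequality on well chosen spheres is a known device; see Manfredi \cite{Ma} and Bella and Sch\"affner \cite{BS}. The Lorentz form of that inequality goes back to Stein \cite{St}. Our additional difficulty is that Harnack's inequality gives no uniform bound near $\partial\Omega$. We show that an uncontrolled set of small volume is harmless.

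In C, we use the fact that small solutions are almost linear, as in \cite{Z1}. A linear solution may, however, reach its target by first becoming very large on the way, which a solution of \eqref{eq} cannot do. We avoid this by cutting the line into blocks and choosing the crossing times at random, with a law given by a minimax argument.

In D, the solution cannot be bounded below up to a lethal boundary. As in \cite[Section 5.2]{LMR}, we bound it below on interior balls only, and compare it with the solutions issued from these balls.

\subsection{Comparison tools and notation}

We write $Q(y,n)=y+[-n,n]^d$, $D_\eta(z)=D_\eta(\tau_z\omega)$ and $\ell(z,z')=\rho(x_z,x_{z'})$. Points of $\Z^d$ are called sites. Assumption \eqref{H2} implies $\EE D_\eta^{d-1}<\infty$, so every $\ell(z,z')$ is integrable. Unless stated otherwise, $c$ and $C$ are positive deterministic constants. They may depend on $\lambda$ when $\lambda$ is fixed.

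Let $P_t=e^{t\LL}$, and let $S_tu_0$ be the mild solution of \eqref{eq}. For nonzero data $u_0\ge0$, both $P_tu_0$ and $S_tu_0$ are continuous and positive in $(0,\infty)\times\Omega$. The maps $S_t$ preserve order and monotone limits. For $0\le\varphi\le1$ and $b\in[0,1]$, the comparison principle gives
\begin{equation}\label{comp}
S_t(b\varphi)\ge bS_t\varphi,\qquad S_t\varphi\le P_t\varphi,\qquad S_t\varphi\ge e^{-1}P_t\varphi\ \text{ if }\varphi\le e^{-2Mt}.
\end{equation}
For the last inequality, note that $u\le e^{-Mt}$ up to time $t$, so that $f(x,u)\ge\mu-1/t$.

The Sobolev embedding $V\subset L^q$ holds for some $q>2$, with a deterministic constant \cite[Theorem 4.12]{AF}. We use two consequences. By H\"older's inequality and a cut-off around each unit cube,
\begin{equation}\label{small}
\int_E\varphi^2\le C\eta^{1-2/q}\|\varphi\|_{H^1}^2\quad\text{if }\varphi\in V\text{ and }\sup_{z\in\Z^d}|E\cap(z+Q)|\le\eta.
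\end{equation}
By Davies' method (\cite[Section 3.2]{Da}, \cite[Chapter 6]{Ou}), the kernel of $P_t$ satisfies
\begin{equation}\label{gauss}
P_t(x,x')\le Ce^{Ct-c|x-x'|^2/t}\qquad(t\ge1).
\end{equation}

A path of $\rho$-length $s$ is covered by a chain of $C(1+s)$ balls with radii a small multiple of $\delta$. Applying the interior Harnack inequalities along the chain gives the next estimates. If $s\ge1$ and $g\ge0$ solves $(\lambda-\LL)g=0$ in $\Omega\cap B(x,s+2)$, then
\begin{equation}\label{HE}
e^{-Cs}g(x)\le g\le e^{Cs}g(x)\qquad\text{on }\BB(x,s).
\end{equation}
If $u\ge0$ solves \eqref{eq} or $\partial_tu=\LL u$, then
\begin{equation}\label{HP}
\inf_{B_{z'}}u(t+s)\ge e^{-Cs}\sup_{B_z}u(t)\qquad\text{for }t\ge1,\ s\ge1+\ell(z,z').
\end{equation}
Comparison with the Dirichlet problem in $B(x_z,2r)$ gives $S_1\chi_z\ge c\chi_z$. Therefore
\begin{equation}\label{move}
P_t\chi_z\ge S_t\chi_z\ge e^{-Ct}\chi_{z'}\qquad\text{for }t\ge2+\ell(z,z').
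\end{equation}

We use the ergodic theorems of Birkhoff, Wiener and Kingman \cite{Kr}. In particular, if $Z$ is integrable, then almost surely $Z(\tau_{nv}\omega)=o(n)$ for every $v\in\Z^d$, and
\[R^{-d}\sum_{z\in RU}Z(\tau_z\omega)\longrightarrow|U|\,\EE Z\]
uniformly over the cubes $U$ contained in a bounded set.

\subsection{Outline}

Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5. Section 6 constructs the domain of Theorem \ref{T4}, and Section 7 proves Corollary \ref{Cor}.

\section{Uniqueness of the steady state $u_+$}

We first show that the growth rate $\lambda_*$ is seen from every ball $B_z$. Put
\[m_t(z,z')=\inf_{B_{z'}}P_t\chi_z>0.\]
By positivity and the bound $\|P_t\|_{L^2\to L^2}=e^{\lambda_*t}$,
\begin{equation}\label{mult}
m_{t+s}(z,z'')\ge m_t(z,z')\,m_s(z',z''),\qquad m_t(z,z')\le e^{\lambda_*t}.
\end{equation}

\begin{lemma}\label{growth}
We have $t^{-1}\log m_t(0,0)\to\lambda_*$ as $t\to\infty$ in $\N$.
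\end{lemma}

\begin{proof}
By \eqref{mult} and Fekete's lemma, the limit $\lambda'\le\lambda_*$ exists and $m_t(0,0)\le e^{\lambda't}$. Let $\varphi\in C_c(\Omega)$. Then $|\varphi|$ is bounded by a multiple of $P_1\chi_0$. By \eqref{HP}, with constants depending on $\varphi$ and $\omega$,
\[\langle\varphi,P_t\varphi\rangle\le C\langle\chi_0,P_{t+2}\chi_0\rangle\le Cm_{t+3}(0,0)\le Ce^{\lambda't}.\]
So the spectral measure of $\varphi$ is supported in $(-\infty,\lambda']$. These functions are dense in $L^2(\Omega)$, hence $\lambda_*\le\lambda'$.
\end{proof}

If $\lambda_*>0$, let $t_0(\omega)$ be the first positive integer with $m_{t_0}(0,0)\ge2e$, and put $b_0=e^{-2Mt_0}$. By \eqref{comp}, $S_{t_0}(b\chi_0)\ge2b\chi_0$ for $b\le b_0$. By induction,
\begin{equation}\label{double}
S_{jt_0}(b\chi_0)\ge\min(2^jb,b_0)\,\chi_0\qquad(j\ge0,\ 0<b\le1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
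The functions $S_t1$ decrease to a steady state $u_+$, which is stationary and bounds the upper limit of every solution. Let $\zeta$ be a cut-off equal to $1$ on $B(0,R)$ and supported in $\overline B(0,2R)$, with $|\nabla\zeta|\le1/R$. Testing the equation of any steady state $0\le u\le1$ with $\zeta^2u$ gives
\begin{equation}\label{energy}
\int|\nabla(\zeta u)|^2=\int\zeta^2u^2f(x,u)+\int|\nabla\zeta|^2u^2.
\end{equation}
In particular, $\int_{B(0,R)}|\nabla u|^2\le CR^d$ for $R\ge1$.

\textbf{Case 1: $\lambda_*\le0$.} Then \eqref{energy} yields $\int\zeta^2u_+^2(\mu-f(x,u_+))\le CR^{d-2}$. By the ergodic theorem, $\EE\int_Qu_+^2(\mu-f(x,u_+))=0$. Hence $u_+=0$ by \eqref{H1}.

\textbf{Case 2: $\lambda_*>0$.} Put $u_-=\liminf_{t\to\infty}S_t(b_0\chi_0)$. By \eqref{double},
\[u_-\ge\inf_{1\le s\le t_0+1}S_s(b_0\chi_0)>0\quad\text{in }\Omega.\]
Every nonzero solution lies above some $b\chi_0$ at time $1$, and hence above $b_0\chi_0$ at a later time. So $u_-$ is the smallest of the lower limits of nonzero solutions. This description shows that $u_-$ is stationary.

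Let $\varphi_n=\inf_{t\ge n}S_t(b_0\chi_0)$. Then $S_s\varphi_n\le\varphi_{n+s}\le u_-$, and letting $n\to\infty$ gives $S_su_-\le u_-$. Thus $S_su_-$ is non-increasing in $s$. Its limit is at least $u_-$ by minimality, so $u_-$ is a steady state.

We test the equations of $u_\pm$ with $\zeta u_\mp$ and subtract:
\[\int\zeta u_+u_-\big(f(x,u_-)-f(x,u_+)\big)=\int\nabla\zeta\cdot(u_+\nabla u_--u_-\nabla u_+)=O(R^{d-1}).\]
The function multiplying $\zeta$ on the left is nonnegative and stationary. By the ergodic theorem it vanishes. Hence $u_-=u_+$.
\end{proof}

From now on we assume that $\lambda_*>0$.

\section{The tails of the linearized problem}

We first obtain the decay rate along lattice lines. We then establish two intermediate results, which allow us to leave these lines.

\subsection{The Lyapunov exponents}

For $\lambda\ge\lambda_*$, define
\[a_\lambda(z,z')=\inf_{t\in\N,\ t\ge1}\big(\lambda t-\log m_t(z,z')\big).\]
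By \eqref{mult}, $a_\lambda$ is nonnegative and satisfies the triangle inequality. It is non-decreasing and concave in $\lambda$. Moreover, with $C$ independent of $\lambda$,
\begin{equation}\label{abounds}
\sqrt{\lambda-\lambda_*}\,\big(|x_z-x_{z'}|-2r\big)\le a_\lambda(z,z')\le(\lambda+C)\big(3+\ell(z,z')\big).
\end{equation}
The upper bound follows from \eqref{move}. The lower bound follows from the energy estimate $\|e^\psi P_te^{-\psi}\|_{L^2\to L^2}\le e^{\lambda t}$, valid for bounded $\psi$ with $|\nabla\psi|^2\le\lambda-\lambda_*$.

\begin{proof}[Proof of \eqref{ray}]
By Kingman's theorem, $a_\lambda(0,nv)/n$ converges almost surely and in $L^1$. By \eqref{abounds}, both $a_\lambda(y,y+nv)$ and $a_\lambda(0,y+nv)$ differ from $a_\lambda(0,nv)$ by at most
\[C\big(1+\ell(0,y)+\ell(nv,y+nv)\big)=o(n).\]
The limit is therefore invariant under all shifts, and equals a constant $\alpha_\lambda(v)$.

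The function $\alpha_\lambda$ is subadditive and positively homogeneous. It is even, because the symmetry of $P_t$ and \eqref{HP} give $m_t(z,z')\le Cm_{t+1}(z',z)$. By \eqref{abounds},
\[\sqrt{\lambda-\lambda_*}\,|v|\le\alpha_\lambda(v)\le C(1+\lambda)|v|,\]
with $C$ independent of $\lambda$. Thus $\alpha_\lambda$ extends to a norm on $\R^d$ for $\lambda>\lambda_*$, and $T$ is a norm. By concavity, $\alpha_\lambda$ is continuous in $\lambda>\lambda_*$.

Now $g_0(x_z)=\int_0^\infty e^{-\lambda s}P_s\chi_0(x_z)\,ds$. By \eqref{HP}, $P_s\chi_0(x_z)\ge c\,m_j(0,z)$ for $s\in[j+1,j+2]$ and $j\ge1$. Since $\chi_0\le CP_1\chi_0$, we also have $P_s\chi_0(x_z)\le Cm_{j+3}(0,z)$ for $s\in[j,j+1]$ and $j\ge0$. Hence, for $\lambda_*<\lambda'<\lambda$,
\[ce^{-a_\lambda(0,z)}\le g_0(x_z)\le C_{\lambda'}e^{-a_{\lambda'}(0,z)}.\]
We take $z=y+nv$, let $n\to\infty$, and then let $\lambda'\uparrow\lambda$.
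\end{proof}

\subsection{The estimates on shells}

For a site $y$ and an integer $k\ge1$, define the shell $\Sigma_k(y)=\{z\in\Z^d:|z-y|_\infty=k\}$ and
\[J_k(y)=\int_0^\infty\big(\#\{z\in\Sigma_k(y):D_1(z)>s\}\big)^{\frac1{d-1}}\,ds.\]

\begin{lemma}\label{shell}
(i) If $|\varphi(z)-\varphi(z')|\le D_1(z)$ for all neighbouring sites $z,z'\in\Sigma_k(y)$, then the oscillation of $\varphi$ on $\Sigma_k(y)$ is at most $CJ_k(y)$.

(ii) There is a constant $C$ such that, almost surely, for every $K\ge1$ and all large $n$,
\[\max_{|y|\le Kn}\ \sum_{k=1}^{4n}J_k(y)\le Cn^2.\]
\end{lemma}

\begin{proof}
\textit{Proof of (i).} Each face $\Sigma$ of the shell is a discrete cube of dimension $d-1$. The bound of a function by the Riesz potential of its gradient \cite[Lemma 7.16]{GT}, applied to the multilinear interpolation of $\varphi$, gives a number $\bar\varphi$ with
\[|\varphi(z')-\bar\varphi|\le C\sum_{z\in\Sigma}D_1(z)(1+|z-z'|)^{2-d}\qquad(z'\in\Sigma).\]
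For $E\subset\Sigma$ we have $\sum_{z\in E}(1+|z-z'|)^{2-d}\le C(\#E)^{1/(d-1)}$. Taking $E=\{D_1>s\}$ and integrating in $s$ bounds the right side by $CJ_k(y)$. Adjacent faces have common sites, so (i) follows.

\textit{Proof of (ii).} Let $F_{y,n}(s)$ be the proportion of sites of $Q(y,4n)$ at which $D_1>s$. By H\"older's inequality in $k$,
\[\sum_{k=1}^{4n}J_k(y)\le Cn^2\int_0^\infty F_{y,n}(s)^{\frac1{d-1}}\,ds.\]
If $d=2$, the integral is the average of $D_1$ on $Q(y,4n)$, and the ergodic theorem applies.

Let $d\ge3$. For every $s$, $\max_{|y|\le Kn}F_{y,n}(s)$ tends to $\PP(D_1>s)$. It is also at most $C_KF^*(s)$, where $F^*(s)=\sup_nF_{0,n}(s)$. Wiener's maximal inequality states that $\PP(F^*(s)>h)\le C\,\PP(D_1>s)/h$. Since $1/(d-1)<1$, integration in $h$ gives
\[\EE\big[F^*(s)^{\frac1{d-1}}\big]\le C\,\PP(D_1>s)^{\frac1{d-1}}.\]
By \eqref{H2}, $(F^*)^{1/(d-1)}$ is almost surely integrable on $(0,\infty)$. Dominated convergence gives (ii), with a constant independent of $K$.
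\end{proof}

The next proposition says that a resolvent which is small at one point of many shells is small in the whole region they enclose.

\begin{proposition}\label{screen}
Let $\lambda>\lambda_*$. There is a constant $C$ such that, almost surely, the following holds for every $K\ge1$ and all $n\ge n_0(\omega,K,\lambda)$.

Let $|y|\le Kn$ and $\Gamma>0$. Let $g=(\lambda-\LL)^{-1}h$, where $0\le h\in L^2\cap L^\infty$ vanishes on $Q(y,10n)$. Suppose that at least $n$ of the shells $\Sigma_k(y)$, $2n<k\le4n$, contain a site $z$ with $g(x_z)\le\Gamma$. Then
\[\|g\|_{L^2(Q(y,2n))}\le e^{Cn}\Gamma+e^{-Kn}\|g\|_2.\]
\end{proposition}

\begin{proof}
We may assume that $g>0$ in $\Omega$ and that $K$ is an integer. The number $\eta=\eta(K)$ is chosen in Step 4. No constant $C$ below depends on $K$ or $\eta$.

\textbf{Step 1. An energy inequality.} Let $A>0$ and $w=(g-A)_+$. Let $0\le\zeta\le1$ be Lipschitz and supported in $Q(y,10n)$. Testing the equation with $\zeta^2w\in V$ gives
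\[\int|\nabla(\zeta w)|^2+(\lambda-\mu)(\zeta w)^2=\int|\nabla\zeta|^2w^2-A\int(\lambda-\mu)\zeta^2w.\]
Since $\lambda>\lambda_*$ and $\mu$ is bounded, the left side is at least $c\|\zeta w\|_{H^1}^2$. By Young's inequality,
\begin{equation}\label{cacc}
\|\zeta w\|_{H^1}^2\le C\int|\nabla\zeta|^2w^2+CA^2n^d.
\end{equation}

\textbf{Step 2. The good shells.} For fixed $s$ and $n\ge s$, the number of sites of $Q(0,(K+4)n)$ with $D_\eta>n$ is at most
\[n^{1-d}\sum_{z\in Q(0,(K+4)n)}D_\eta(z)^{d-1}1_{\{D_\eta(z)>s\}}.\]
Applying the ergodic theorem and letting $s\to\infty$, we see that this number is $o(n)$. By Lemma \ref{shell}(ii), at most $n/4$ shells have $J_k(y)>Cn$.

So at least $n/2$ of the shells in the statement also satisfy $J_k(y)\le Cn$, and $D_\eta\le n$ at all their sites. We call them good. Recall that $D_1\le D_\eta$. On a good shell, \eqref{HE} shows that Lemma \ref{shell}(i) applies to $C^{-1}\log g(x_z)$. Hence $g(x_z)\le e^{Cn}\Gamma$ at all its sites. Using \eqref{HE} again, we obtain
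\[g\le\Gamma_1:=e^{Cn}\Gamma\qquad\text{on }\BB_z:=\BB(x_z,D_\eta(z))\]
for every site $z$ of a good shell.

\textbf{Step 3. The enclosed regions.} For such a site, the open set $H_z=\widehat\BB_z\setminus\BB_z$ lies in $Q(y,6n)$. By continuity, $g<2\Gamma_1$ in an open neighbourhood of $\BB_z$. The part of $H_z$ outside this neighbourhood is compact. Take $\zeta\in C_c^\infty(H_z)$ equal to $1$ on that part, and $A=2\Gamma_1$. Then $w\nabla\zeta=0$, and \eqref{cacc} gives
\[\int_{H_z}(g-2\Gamma_1)_+^2\le C\Gamma_1^2n^d.\]
Put $\Gamma_2=(2+e^n)\Gamma_1$. By Chebyshev's inequality and the definition of $D_\eta$, for large $n$,
\begin{equation}\label{thin}
|\{g>\Gamma_2\}\cap(z+Q)|\le\eta+Cn^de^{-2n}\le2\eta.
\end{equation}

\textbf{Step 4. The interior.} We now take $A=\Gamma_2$ and a continuous function $\zeta$ of $|x-y|_\infty$, defined as follows. It equals $1$ up to $2n+\frac12$. For $2n<k\le4n$, it decays exponentially at rate $4K$ on $[k-\frac12,k+\frac12]$ if $\Sigma_k(y)$ is good, and is constant there otherwise. Its value at $4n+\frac12$ is at most $e^{-2Kn}$. From there it decreases linearly to zero over a unit length.

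By \eqref{thin} and \eqref{small},
\[\int|\nabla\zeta|^2w^2\le CK^2\eta^{1-2/q}\|\zeta w\|_{H^1}^2+e^{-4Kn}\|g\|_2^2.\]
We choose $\eta$ so small that the first term is absorbed in \eqref{cacc}. Since $g\le w+\Gamma_2$, we get
\[\|g\|_{L^2(Q(y,2n))}\le C\Gamma_2n^{d/2}+Ce^{-2Kn}\|g\|_2,\]
which proves the proposition.
\end{proof}

\begin{proof}[Proof of \eqref{oneside}]
Fix a large $K$. Choose finitely many nonzero $v\in\Z^d$ such that every distant site $y$ lies within distance $|y|/K$ of a positive integer multiple of one of them. For each $v$, choose a nearest neighbour path from $0$ to $v$ and repeat it periodically. By \eqref{ray}, $g_0(x_z)=e^{-\alpha_\lambda(z)+o(|z|)}$ along these paths.

Let $|y|$ be large and $n=\lceil|y|/K\rceil$. One of the paths enters $Q(y,n)$, and so meets all the shells $\Sigma_k(y)$ with $2n<k\le4n$. At the meeting sites, $g_0(x_z)\le e^{-\alpha_\lambda(y)+Cn}$. Also, $B_0$ does not meet $Q(y,10n)$. Proposition \ref{screen}, with $K^2$ in place of $K$, gives
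\[\|g_0\|_{L^2(y+Q)}\le e^{-\alpha_\lambda(y)+Cn}+Ce^{-K|y|}.\]
For large $K$ the first term dominates, so the upper limit in \eqref{oneside} is at most $C/K$. Letting $K\to\infty$ completes the proof of Theorem \ref{T2}.
\end{proof}

\section{The proof of Theorem \ref{T3}}

We write $R=1/\eps$. The auxiliary parameters below may all be taken rational. Only countably many null sets are thus discarded, and they do not depend on $G$ or $u_0$.

\subsection{The estimate ahead of the front}

\begin{proposition}\label{upper}
Almost surely, for every open set $G$, $(P_{Rt}1_{RG})(Rx)\to0$ as $R\to\infty$, locally uniformly in $\{t>0,\ x\notin\overline G+tW\}$.
\end{proposition}

\begin{proof}
Fix $(\bar t,\xi)$ in this set. By \eqref{gauss}, the part of $G$ outside a large ball contributes $o(1)$, uniformly near $(\bar t,\xi)$. By compactness and linearity, it suffices to show that each $\xi'\in\overline G$ is the centre of a ball $H$ such that $(P_{Rt}1_{RH})(Rx)\to0$ uniformly near $(\bar t,\xi)$.

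Since $T(\xi-\xi')>\bar t$, there are a rational $\lambda>\lambda_*$ and a number $\beta$ with $\lambda\bar t<\beta<\alpha_\lambda(\xi-\xi')$. Choose balls $U$ and $H$, centred at $\xi$ and $\xi'$, such that
\[\inf\{\alpha_\lambda(x-x'):x\in U,\ x'\in H\}>\beta.\]
Put $h=1_{RH\cap\Omega}$ and $g=(\lambda-\LL)^{-1}h$. Given $\sigma>0$, \eqref{oneside} provides a constant $A$ such that the event
\[E=\big\{|X|\le A,\ \ \|g_0\|_{L^2(y+Q)}\le Ae^{-\alpha_\lambda(y)+\sigma|y|}\text{ for all }y\in\Z^d\big\}\]
has probability greater than $1-10^{-d}$. Let $\sigma$ be small and $R$ large. If $z\in RU$ and $\tau_z\omega\in E$, then Harnack's inequality and the symmetry of the resolvent give
\[g(x_z)\le C\int\chi_z\,g=C\int_{RH}g_z\le e^{-\beta R}.\]

Let $y$ be a site nearest to $R\xi$. Let $n=\lfloor R/K\rfloor$, with $K$ so large that $Q(y,10n)\subset RU$. By the ergodic theorem, for large $R$, fewer than $n^d$ sites of $Q(y,4n)$ have $\tau_z\omega\notin E$. Each shell with $2n<k\le4n$ has more than $n^{d-1}$ sites. Hence at least $n$ of these shells contain a site with $g(x_z)\le e^{-\beta R}$. Since $\|g\|_2\le CR^{d/2}$, Proposition \ref{screen}, applied with a sufficiently large parameter, yields
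\[\|g\|_{L^2(Q(y,2n))}\le2e^{-(\beta-C/K)R}.\]

For $x\in Q(y,n)$ and $s\in[Rt-2,Rt-1]$, \eqref{gauss} gives
\[P_{Rt}h(x)\le C\int_{Q(y,2n)}P_sh+Ce^{MRt-cn^2}.\]
We integrate in $s$ and use $g=\int_0^\infty e^{-\lambda s}P_sh\,ds$:
\[P_{Rt}h(x)\le Cn^{d/2}e^{(\lambda t-\beta+C/K)R}+Ce^{MRt-cn^2}.\]
If $K$ is large and $t$ is close to $\bar t$, this tends to zero. Finally, $R^{-1}Q(y,n)$ contains a fixed neighbourhood of $\xi$.
\end{proof}

\subsection{Propagation along a line}

\begin{proposition}\label{line}
Almost surely, for every $v\in\Z^d$, every $\sigma>0$ and all large $n$, there is an integer $t\le(T(v)+\sigma)n$ such that $S_t\chi_0\ge e^{-\sigma n}\chi_{nv}$.
\end{proposition}

\begin{proof}
For $N\ge1$, put
\[\Theta_N=\sup_{\lambda>\lambda_*}\frac{1+a_\lambda(0,Nv)}\lambda.\]

\textbf{Step 1.} We claim that
\begin{equation}\label{theta}
\EE\big(\Theta_N/N-T(v)\big)_+\longrightarrow0\qquad\text{as }N\to\infty.
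\end{equation}
Let $\eta>0$ and $\lambda_i=(1+\eta)^i\lambda_*$, and write $a_\lambda=a_\lambda(0,Nv)$. For $\lambda_{i-1}<\lambda\le\lambda_i$, monotonicity gives $a_\lambda/\lambda\le(1+\eta)a_{\lambda_i}/\lambda_i$. For $\lambda\ge\lambda_I$, concavity and $a_{\lambda_*}\ge0$ give $a_\lambda/\lambda\le a_{\lambda_I}/(\lambda_I-\lambda_*)$. So, for some $I=I(\eta)$,
\[\Theta_N\le\frac1{\lambda_*}+(1+\eta)\max_{1\le i\le I}\frac{a_{\lambda_i}}{\lambda_i}.\]
The claim follows, since $a_{\lambda_i}/N\to\alpha_{\lambda_i}(v)$ in $L^1$.

\textbf{Step 2.} Fix $N$ and $\omega$, and write $m_t=m_t(0,Nv)$. We show that there is a finitely supported probability $\pi$ on the positive integers with
\begin{equation}\label{mix}
\sum_t\pi(t)\,t<\Theta_N+1,\qquad\sum_t\pi(t)(\log m_t-1)>0.
\end{equation}
Otherwise, the convex hull of the points $(t,\log m_t-1)$ misses the open quadrant $(-\infty,\Theta_N+1)\times(0,\infty)$. By separation, there are $\kappa,\lambda\ge0$, not both zero, such that
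\[\kappa(\log m_t-1)\le\lambda(t-\Theta_N-1)\qquad\text{for all integers }t\ge1.\]
The choice $t=1$ excludes $\kappa=0$, so we may take $\kappa=1$. Since $m_t\ge m_{t-1}(0,0)\,m_1$, Lemma \ref{growth} forces $\lambda\ge\lambda_*$. For every $\lambda'>\lambda$ we then have
\[\lambda'\Theta_N\ge1+a_{\lambda'}(0,Nv)\ge\lambda(\Theta_N+1).\]
Letting $\lambda'\downarrow\lambda$ gives a contradiction.

The inequalities \eqref{mix} are strict, so $\pi$ may be taken with rational weights. Taking the first such $\pi$ in a fixed enumeration makes it a measurable function $\pi_\omega$ of $\omega$.

\textbf{Step 3.} On an extension of the probability space, let $\theta_j$, $j\ge0$, be independent given $\omega$, with laws $\pi_{\tau_{jNv}\omega}$. Put
\[\gamma_j=\log m_{\theta_j}\big(jNv,(j+1)Nv\big)-1.\]
The sequence $(\theta_j,\gamma_j)$ is stationary. It is integrable, by \eqref{mix} and $\gamma_j\le\lambda_*\theta_j$. By Birkhoff's theorem, its averages converge almost surely to some $(\bar\theta,\bar\gamma)$.

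Subtracting the conditional means given $\omega$ leaves stationary integrable martingale differences, whose averages tend to zero. Hence \eqref{mix} gives
\[\bar\gamma\ge0,\qquad\bar\theta\le1+\EE[\Theta_N\mid\mathcal I_N],\]
where $\mathcal I_N$ is the $\sigma$-field of $\tau_{Nv}$-invariant events.

Define $\beta_0=1$ and $\beta_{j+1}=e^{\gamma_j}\min(\beta_j,e^{-2M\theta_j})$. By \eqref{comp} and induction,
\[S_{\theta_0+\dots+\theta_{j-1}}\chi_0\ge\beta_j\chi_{jNv}.\]
Moreover,
\[\log\beta_j=\min_{0\le i<j}\big(-2M\theta_i+\gamma_i+\dots+\gamma_{j-1}\big)\ge-o(j).\]
Indeed, $\max_{i<j}\theta_i=o(j)$, and $\gamma_0+\dots+\gamma_{i-1}=\bar\gamma i+o(j)$ uniformly in $i\le j$.

For general $n$, take $j=\lfloor n/N\rfloor$. By \eqref{move} and \eqref{comp}, passing from $jNv$ to $nv$ costs a time $o(n)$ and a factor $e^{-o(n)}$. The conclusion depends on $\omega$ alone, and we have shown that it holds almost surely on the event
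\[\big\{1+\EE[\Theta_N\mid\mathcal I_N]<(T(v)+\sigma)N\big\}.\]
By \eqref{theta}, the probability of this event tends to $1$ as $N\to\infty$.
\end{proof}

\subsection{The conclusion}

\begin{lemma}\label{fill}
Almost surely, the following holds for every cube $U$, all $v\in\Z^d$, integers $k\ge1$, $t>T(v/k)$ and $\kappa>0$. Put $n=\lfloor R/k\rfloor$ and $z'=z-nv$. For a proportion of the sites $z\in RU$ which tends to $1$ as $R\to\infty$, we have $|x_{z'}-z'|\le\sqrt R$ and
\[\int_{z+Q}|S_s\varphi-u_+|\le\kappa\qquad\text{whenever }s\ge Rt\text{ and }R^{-1}\chi_{z'}\le\varphi\le1.\]
\end{lemma}

\begin{proof}
Let $\eta>0$. By Theorem \ref{T1}, there is $A$ such that the event
\[E=\Big\{t_0\le A,\ \ \int_Q|S_s(b_0\chi_0)-u_+|+|S_s1-u_+|\le\kappa\text{ for all }s\ge A\Big\}\]
has probability greater than $1-\eta$. Choose $\sigma>0$ with $T(v)+(1+2A)\sigma<kt$. Let $E'$ be the event that $|X|\le A'$ and that the conclusion of Proposition \ref{line} holds for all $n\ge A'$. For large $A'$, its probability also exceeds $1-\eta$.

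By the ergodic theorem, $\tau_z\omega\in E$ and $\tau_{z'}\omega\in E'$ for a proportion at least $1-2\eta-o(1)$ of the sites $z\in RU$. For such a site, the solution issued from $\varphi$ lies above $R^{-1}e^{-\sigma n}\chi_z$ at some time not exceeding $(T(v)+\sigma)n$. For large $R$, at most $2\sigma n$ doublings \eqref{double} then bring it above $b_0(\tau_z\omega)\chi_z$. This happens before the time $Rt-A$. The comparison principle and the definition of $E$ give the estimate. Since $\eta$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
\textit{Proof of (i).} The convergence to zero follows from \eqref{comp} and Proposition \ref{upper}.

Since $G$ is open, every point of $G+tW$ is the centre of a closed cube $U$ such that $U-v/k\subset G$, for some rational vector $v/k$ with $T(v/k)<t$. For the sites of Lemma \ref{fill} and large $R$, we have $u_0\ge b\chi_{z'}\ge R^{-1}\chi_{z'}$. Since $\kappa$ is arbitrary, $u_\eps(t,\cdot)-u_+(\cdot/\eps)\to0$ in $L^1(U)$.

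The remaining points form the level set $\{x:\inf_{x'\in G}T(x-x')=t\}$. It has measure zero, because this Lipschitz function has a nonzero gradient almost everywhere outside $\overline G$.

\textit{Proof of (ii).} For the second limit, apply Proposition \ref{upper} at time $1$, with $R=t$ and $G$ a small ball about the origin. The region where $|x|/t$ is large is handled by \eqref{gauss}.

For the first limit, apply Lemma \ref{shell}(i) to $\varphi=\ell(0,\cdot)$. This gives
\[\ell(0,z)\le\ell(0,ke_1)+CJ_k(0)\qquad\text{for }z\in\Sigma_k(0).\]
By Birkhoff's theorem and Lemma \ref{shell}(ii), the average of $\ell(0,\cdot)$ on $Q(0,n)$ is at most $Cn$ for large $n$. Here and until the end of this proof, $C$ may depend on $\omega$.

Fix a small rational $\eta>0$. By Markov's inequality and the ergodic theorem, the sites $z'\in Q(0,\eta^2t)$ satisfy
\[\ell(0,z')\le C\eta t,\qquad t_0(\tau_{z'}\omega)\le\eta^{-1/2},\]
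except for a proportion at most $\eta+\PP(t_0>\eta^{-1/2})+o(1)$. We have $u(1,\cdot)\ge b\chi_0$ for some $b>0$. By \eqref{move} and \eqref{double}, for each such $z'$ and large $t$, the solution lies above $t^{-1}\chi_{z'}$ at some time not exceeding $C\sqrt\eta\,t$.

We apply Lemma \ref{fill}, with $R=t$, to the cubes $v/k+[-\eta^2,\eta^2]^d$, where $v/k\in2\eta^2\Z^d$ and $T(v/k)<1-C\sqrt\eta$. They cover $W$ up to a set of measure $C\sqrt\eta$. Therefore
\[\limsup_{t\to\infty}\frac1{t^d}\int_{tW}|u(t,\cdot)-u_+|\le C\big(\sqrt\eta+\PP(t_0>\eta^{-1/2})\big).\]
We conclude by letting $\eta\to0$.
\end{proof}

\section{The proof of Theorem \ref{T4}}

The domain contains long fast roads, each open at one end and shielded elsewhere. Such a road is useless to a population arriving from outside. It does help a population which starts on it, and this occurs along a sequence of scales.

\subsection{Rooms and doors}

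Give each edge $e$ of $\Z^d$ an integer weight $w(e)\ge1$, and let $d_w$ be the corresponding path distance. Let $\Omega$ be the union of the interiors of the cubes $z+Q$, called rooms, and of one door in each wall. The door of $e$ is the open $(d-1)$-dimensional disc of radius $r_e=\frac14\exp(-w(e))$ centred at the midpoint $c_e$ of $e$.

This domain satisfies the cone condition, and $\lambda_*\ge\mu-d\pi^2>0$. We take $X=0$ and $r=\frac14$. Integrating $1/\delta$ along an edge $e=\{z,z'\}$ gives $\ell(z,z')\le Cw(e)$. Hence there are deterministic $C_0$ and $s_\eta$ such that
\begin{equation}\label{Dw}
D_\eta\le\max\Big(s_\eta,\ C_0\max_{e\ni0}w(e)\Big).
\end{equation}

\begin{lemma}\label{rooms}
There are $b_1,c_1,C_1>0$, depending only on $d$ and $\mu$, with the following properties.

(i) If $u_0\ge\chi_y$, then $u(t,\cdot)\ge b_1\chi_z$ for all $t\ge C_1(1+d_w(y,z))$.

(ii) Let $A\subset\Z^d$ be finite, and let $A^+$ consist of $A$ and its neighbours. If $u_0$ vanishes outside $A+Q$, then
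\[\int_{z+Q}u(t,x)^2\,dx\le\#A\,\exp\big(C_1t-c_1d_w(A^+,z)\big).\]
\end{lemma}

\begin{proof}
\textit{Proof of (i).} Since $\mu>d\pi^2$, comparison with the Dirichlet problem in one room shows that \eqref{double} holds with deterministic $t_0$ and $b_0$. By \eqref{move} and \eqref{double}, a solution above $b_0\chi_z$ is above $b_0\chi_{z'}$ after some time at most $Cw(\{z,z'\})$. We iterate along a shortest path. After arrival, the lower bound $b_0\chi_z$ recurs with period $t_0$, and \eqref{move} covers the intermediate times.

\textit{Proof of (ii).} Put $\varphi=\min(d_w(A^+,\cdot),d_w(A^+,z))$, which is constant outside a finite set. In the room of $y$, define
\[\psi(x)=\varphi(y)+\sum_{e=\{y,y'\}}\big(\varphi(y')-\varphi(y)\big)_+\min\Big(1,\frac1{w(e)}\log_+\frac1{4|x-c_e|}\Big).\]
The two definitions agree on each door, so $\psi\in W^{1,\infty}(\Omega)$. It vanishes in the rooms of $A$, and $\psi\ge d_w(A^+,z)$ in the room of $z$. We have $|\nabla\psi|\le|x-c_e|^{-1}$ on the disjoint annuli $r_e<|x-c_e|<\frac14$, and $\nabla\psi=0$ elsewhere. Consequently,
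\[\int|\nabla\psi|^2v^2\le C\|v\|_{H^1}^2\qquad(v\in V).\]
In the Dirichlet case, this is Poincar\'e's inequality on the hemispheres centred at $c_e$, whose equators lie in $\partial\Omega$. In the Neumann case, with $d\ge3$, it is Hardy's inequality in each room.

For a small constant $\kappa>0$, the function $v=e^{\kappa\psi}u$ therefore satisfies
\[\frac12\frac d{dt}\|v\|_2^2\le-\|\nabla v\|_2^2+\kappa^2\int|\nabla\psi|^2v^2+\mu\|v\|_2^2\le(1+\mu)\|v\|_2^2.\]
Gronwall's lemma gives (ii).
\end{proof}

\subsection{The choice of the weights}

Put $t_1=7dC_1$, fix an integer $K>\max(4,2C_1t_1/c_1)$, and let $O=3e_1+(0,1/K)^d$. For a small $c_0\in(0,1)$, put
\[h(j)=c_0F\big(C_0(K+j)\big)^{\frac1{d-1}}\qquad(j\ge1).\]
Then $\sum_jh(j)=\infty$. Starting from $\Lambda_0=K$, we choose for $k\ge1$:
\begin{itemize}
\item an integer $s_k$, increasing in $k$, with $2^{-k}\sum_{j\le s_k}h(j)\ge4K$;
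\item an integer $L_k\ge\max(s_k,2^k\Lambda_{k-1}^2)$ and a prime $p_k\in(3L_k,6L_k)$.
\end{itemize}
We set $\Lambda_k=(K+s_k)p_1\cdots p_k$, $n_k(j)=\lfloor2^{-k}h(j)L_k\rfloor$ and $n_k=n_k(1)$.

The box of generation $k$ is
\[\mathcal T_k=\{z\in\Z^d:-n_k\le z_1\le L_k,\ |z_i|\le n_k\text{ for }i\ge2\}.\]
The level of a site of the box is $\max(-z_1,|z_2|,\dots,|z_d|)$. The sites of level $0$ form the \emph{road} $\{0,\dots,L_k\}e_1$. Inside the box, the edges of the road have weight $1$. An edge between levels $i$ and $i+1$ has weight
\[K+\#\{j\le s_k:n_k(j)>i\},\]
and the other edges have weight $K$. A path in the box from the road to level $n_k$ thus has weight at least
\begin{equation}\label{shield}
\sum_{j\le s_k}n_k(j)\ge4KL_k-s_k\ge3KL_k.
\end{equation}

We place copies of $\mathcal T_k$ at the sites of $Y_k+p_k\Z^d$, where the $Y_k$ are independent and uniform in $(\Z/p_k\Z)^d$. The primes are distinct, so translations act ergodically, by the Chinese remainder theorem. We \emph{keep} a copy if it neither meets nor is adjacent to any copy of a later generation. Kept boxes are disjoint and non-adjacent. Their edges receive the weights above, and all other edges receive the weight $K$.

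At most $CL_kn_k(j)^{d-1}$ edges of $\mathcal T_k$ have weight at least $K+j$. If $c_0$ is small, it follows that
\[\PP\big(w(e)\ge K+j\big)\le C\sum_k\big(2^{-k}h(j)\big)^{d-1}\le\frac1{2d}F\big(C_0(K+j)\big)\qquad(j\ge1).\]
By \eqref{Dw}, $\PP(D_\eta>s)\le F(s)$ for all large $s$.

We also have
\begin{equation}\label{slow}
d_w(y,z)\ge K|y-z|_\infty\qquad\text{if $y$ and $z$ lie in no kept box.}
\end{equation}
Only the first coordinate needs an argument, since edges in the other directions have weight at least $K$. Consider an excursion of a path into a kept box of generation $k$, and suppose that it uses the road. If it enters and leaves across the face $z_1=L_k$, its net displacement in the direction $e_1$ is zero. Otherwise it joins the road to level $n_k$. By \eqref{shield}, its weight is then at least $K(L_k+n_k+2)$, which is at least $K$ times its displacement. This proves \eqref{slow}.

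\subsection{The two sequences of scales}

For $j>k$ we have $n_j+\Lambda_k^2\le2^{1-j}L_j$. So a box of some generation $j>k$ meets $Q(0,10\Lambda_k^2)$ with probability at most $C2^{-k}$. Almost surely this happens for only finitely many $k$. We take $k$ beyond them.

\textbf{The slow scales.} Let $R=\Lambda_k^2$. From any site of $Q(0,5R)$, a straight path in the direction $e_1$, of length and weight at most $\Lambda_k$, reaches a site outside the kept boxes. Let $A$ be the set of sites of $Q(0,R+1)$. For large $k$, \eqref{slow} gives $d_w(A^+,z)\ge KR$ whenever $z+Q$ meets $RO$. Since $c_1K>2C_1t_1$, Lemma \ref{rooms}(ii) shows that
\[\sup_{t\le2t_1}\int_Ou_{1/R}(t,x)\,dx\longrightarrow0.\]

\textbf{The fast scales.} Let $R=L_k/3$. Consider the event that a copy of $\mathcal T_k$ is placed at a site $y\in[-2R/K,-R/K]^d$. These events are independent, and their probabilities are bounded below for large $k$. Almost surely, infinitely many of them occur.

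For such a large $k$, this copy is kept and $u_0\ge\chi_y$. The cube
\[\mathcal Q=y+(L_k+1)e_1+[0,4R/K]^d\]
contains $RO$ and meets no box of generation $k$ or later. By the Chinese remainder theorem, there is $a\in\Z^d$ such that the hyperplanes $\{z_i\equiv a_i\bmod p_1\cdots p_{k-1}\}$ meet no box of an earlier generation. In $\mathcal Q$, they contain a grid of mesh $p_1\cdots p_{k-1}$ whose edges have weight $K$. So the $d_w$-diameter of $\mathcal Q$ is at most $4dR+C\Lambda_{k-1}$.

Following the road from $y$ and then this grid, we obtain
\[d_w(y,z)\le3R+K+4dR+C\Lambda_{k-1}\le6dR\qquad\text{for all sites }z\in RO.\]
By Lemma \ref{rooms}(i), $u(Rt,\cdot)\ge b_1\chi_z$ for all these sites and all $t\ge t_1$. Hence $\inf_{t\ge t_1}\int_Ou_{1/R}(t,x)\,dx$ is bounded away from zero along this sequence. Theorem \ref{T4} is proved.\qed

\section{The proof of Corollary \ref{Cor}}

Both domains contain arbitrarily large balls, so $\lambda_*=\mu$ when $\mu$ is constant. We show that $D_\eta$ has moments of all orders.

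\textit{Proof of (a).} Let $\mathcal C$ be the infinite cluster. Each point of $\Omega$ lies in a cube $z+Q$, $z\in\mathcal C$, whose interior is contained in $\Omega$. This gives the cone condition. Let $X$ be a site of $\mathcal C$ nearest to $0$, and let $r=\frac14$. If $0\notin\mathcal C$, then $|\Omega\cap Q|=0$. Otherwise $X=0$. In both cases, the volume condition in the definition of $D_\eta$ holds for a deterministic $s$.

Between sites of $\mathcal C$, $\rho$ is at most twice the graph distance. The probability that $\mathcal C$ misses a cube of side $n$ decays faster than any power of $n$ \cite{Gr}. By \cite[Theorem 1.1]{AP}, the probability that $y$ and $z$ are connected, but at graph distance greater than $C|y-z|$, is at most $Ce^{-c|y-z|}$. We join $x_0$ to each $x_z$, $|z|=1$, through a site of $\mathcal C\cap Q(5ne_1,n)$. A union bound shows that $\PP(D_\eta>Cn)$ decays faster than any power of $n$.

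\textit{Proof of (b).} By scaling, the union $\mathcal O$ of the closed balls of radius $1+\kappa$ is still subcritical for some small $\kappa>0$. The diameters of its clusters have exponential tails \cite[Chapters 2 and 3]{MR}. So, with probability at least $1-Ce^{-cn}$, for every integer $k\ge n$ each cluster meeting $\overline B(0,k)$ has diameter at most $k/4$. We work on this event.

Take the union of $\overline B(0,n)$ and the clusters meeting it, and let $\Gamma_n$ be the outer boundary of a small closed neighbourhood of this set. The outer boundary of a continuum in $\R^d$ is connected. Thus $\Gamma_n$ is a connected subset of $B(0,2n)\setminus\mathcal O$ which separates $B(0,n)$ from infinity. No cluster surrounds $B(0,n)$, by the bound on diameters. So $\Gamma_n$ lies in an unbounded component $\mathcal W$ of $\R^d\setminus\mathcal O$. Every unbounded connected set meets $\Gamma_k$ for all large $k$. Hence $\mathcal W$ and $\Omega$ are unique, $\mathcal W\subset\Omega$, and $\delta\ge\kappa$ on $\mathcal W$.

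Choose $X\in\mathcal W$ measurably with $|X|\le\operatorname{dist}(0,\mathcal W)+1$, and let $r=\kappa/2$. For large $n$, the points $x_z$ with $|z|\le1$ lie in $B(0,3n)$. They are joined to $\Gamma_{3n}$ within $\mathcal W\cap B(0,6n)$. A connected subset of $\{\delta\ge\kappa\}\cap B(0,6n)$ has $\rho$-diameter at most $Cn^d$, as one sees by covering it with small cubes. Therefore $\BB(x_0,Cn^d)$ contains these points and $\Gamma_{3n}$, and $Q\subset\widehat\BB(x_0,Cn^d)$. We conclude that $\PP(D_\eta>Cn^d)\le Ce^{-cn}$.\qed

\end{document}
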